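\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\link}{\operatorname{link}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title{Vertex stars and monotonicity of $\gamma$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis proved that the $\gamma$-vector of a flag homology sphere of
dimension 3 or 4 does not decrease under flag vertex-induced homology
subdivision. We give a short proof which does not use local $h$-vectors. The
subdivision is undone one vertex star at a time. In dimension 3, each step
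lowers $\gamma_2$ by the $\gamma_2$ of a flag homology 3-sphere, which is
nonnegative by the theorem of Davis and Okun. The same step shows that the
Link Conjecture of Chudnovsky and Nevo implies monotonicity in every
dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this note is the effect of subdivision on the face numbers of
a flag homology sphere $\Delta$. These numbers are recorded by the
$\gamma$-vector $\gamma(\Delta)$, introduced by Gal \cite{Ga05} (definitions
are given in Sections \ref{sec:sub} and \ref{sec:enu}; vectors are compared
coordinatewise). Two conjectures form the background. The first refines the
Charney--Davis conjecture \cite{CD95}. The second was posed for geometric
subdivisions by Postnikov, Reiner and Williams \cite[Conjecture 14.2]{PRW08}
and in the generality below by Athanasiadis \cite[Conjecture 1.4]{Ath12}.

\begin{conjecture}[\cite{Ga05}] \label{conj:gal}
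Flag homology spheres have nonnegative $\gamma$-vectors.
\end{conjecture}

\begin{conjecture}[\cite{PRW08, Ath12}] \label{conj:monotone}
If $\Delta'$ is a flag vertex-induced homology subdivision of a flag homology
sphere $\Delta$, then $\gamma(\Delta') \ge \gamma(\Delta)$.
\end{conjecture}

Conjecture \ref{conj:gal} holds in dimension 3 by work of Davis and Okun
\cite{DO01}, from which Gal \cite{Ga05} derived the case of dimension 4. Our
purpose is to give a simpler proof of the corresponding result on Conjecture
\ref{conj:monotone}.

\begin{theorem}[Athanasiadis {\cite[Theorem 1.3]{Ath12}}] \label{thm:34}
Let $\Delta$ be a flag homology sphere with $\dim(\Delta) \in \{3, 4\}$. Then
$\gamma(\Delta') \ge \gamma(\Delta)$ whenever $\Delta'$ is a flag
vertex-induced homology subdivision of $\Delta$.
\end{theorem}

The proof in \cite{Ath12}, the only earlier one known to us, works face by
face. It uses Stanley's decomposition formula and symmetry theorem for local
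$h$-vectors \cite{Sta92} to introduce local $\gamma$-vectors. It then shows
that these are nonnegative in dimension 3, by completing each subdivided
tetrahedron to a flag sphere through a sequence of gluings of homology balls.

The present proof needs none of this. Cut $\Delta'$ along the subdivided link
$L'$ of a vertex $v$ of $\Delta$, and close up each of the two pieces with a
cone. One piece becomes a subdivision $\Delta''$ of $\Delta$, which has fewer
vertices than $\Delta'$ if $v$ is suitably chosen. The other becomes a flag
homology sphere $\Theta$. Counting faces gives
\[ \gamma(\Delta') - \gamma(\Delta'') \ = \ \gamma(\Theta) - \gamma(L'). \]
In dimension 3 we have $\gamma_2(L') = 0$ and $\gamma_2(\Theta) \ge 0$, so
induction on the number of vertices finishes the argument.

The identity for cutting a flag sphere in two is known: it appears in the
proof of \cite[Proposition 3.1]{CN20}, and flag spheres are glued along vertex
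links already in \cite{DO01}. What we add is the observation that such cuts
undo a subdivision. The short passage from dimension 3 to dimension 4 is that
of \cite{Ath12} and rests on a formula of Gal; we include its proof. Apart
from textbook facts, the only result we quote is the Davis--Okun theorem,
which \cite{Ath12} uses as well. Any proof must use or reprove it: by
\cite[Theorem 1.5]{Ath12}, it is the special case of Theorem \ref{thm:34} in
which $\Delta$ is the boundary of the 4-dimensional cross-polytope.

Sections \ref{sec:sub} and \ref{sec:enu} contain the definitions and the
elementary facts we need. Theorem \ref{thm:34} is proved in Section
\ref{sec:cut}. Section \ref{sec:higher} records what the argument gives in
higher dimensions.

\section{Flag complexes and subdivisions}
\label{sec:sub}

We fix a field $\kk$, over which all homology is taken. General background
can be found in \cite{StaCCA}.

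\subsection{Simplicial complexes}
Complexes are finite, abstract and simplicial, and contain the empty face. We
write $2^F$ for the complex of all subsets of $F$, $u \ast \Delta$ for the
cone over $\Delta$ with apex $u$, and $\link_\Delta(F) = \{G \sm F : F
\subseteq G \in \Delta\}$. A vertex $v$ is not distinguished from the face
$\{v\}$. A complex is \emph{flag} if every set of pairwise adjacent vertices
is a face. Links, cones and suspensions of flag complexes are flag.

\subsection{Homology balls and spheres}
Call a complex \emph{acyclic} if its reduced homology vanishes, and
\emph{$m$-spherical} if its reduced homology is $\kk$ in degree $m$ and zero
in all other degrees.

A complex $\Delta$ of dimension $d-1$ is a \emph{homology sphere} if
$\link_\Delta(F)$ is $(d-|F|-1)$-spherical for all $F \in \Delta$. Links and
suspensions of homology spheres are homology spheres. A homology sphere is a
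pseudomanifold, so the cycle generating its top homology has a nonzero
coefficient at every facet.

A complex $\Delta$ of dimension $d-1$ is a \emph{homology ball} if the link of
each face $F$ is either acyclic or $(d-|F|-1)$-spherical, and the faces of the
first kind form a homology sphere of dimension $d-2$. Faces of the second kind
are \emph{interior}. By convention, $\{\varnothing\}$ is a homology ball whose
only face is interior. (In \cite{Ath12} the degree $d-|F|-1$ is written as
$\dim \link_\Delta(F)$. The definitions agree, since Cohen--Macaulay complexes
are pure.)

\subsection{Subdivisions}
Consider a map $\sigma: \Delta' \to \Delta$ from the faces of one complex to
those of another. We call $\sigma(E)$ the \emph{carrier} of $E$, and
$\Delta'_F = \sigma^{-1}(2^F)$ the \emph{restriction} to $F \in \Delta$.
Following \cite[Section 2.3]{Ath12}, we call $\Delta'$ a \emph{homology
subdivision} of $\Delta$ if each $\Delta'_F$ is a subcomplex of $\Delta'$ and a
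homology ball of dimension $|F|-1$, whose interior faces are those with
carrier $F$. The subdivision is \emph{vertex-induced} if each $\Delta'_F$
contains all faces of $\Delta'$ whose vertices lie in $\Delta'_F$, and
\emph{flag} if each $\Delta'_F$ is a flag complex.

Only the following three properties will matter.

\begin{definition} \label{def:adm}
The complex $\Delta'$, with the map $\sigma$, is an \emph{admissible
subdivision} of $\Delta$ if for all $E \in \Delta'$ and $F \in \Delta$:
\begin{itemize}
\item[(a)] $\sigma(E)$ is the union of the carriers of the vertices of $E$;
\item[(b)] $\Delta'_F$ is a flag complex;
\item[(c)] $\link_{\Delta'_F}(E)$ is $(|F|-|E|-1)$-spherical if $\sigma(E) =
F$, and acyclic if $\sigma(E) \subsetneq F$.
\end{itemize}
\end{definition}

Every flag vertex-induced homology subdivision is admissible. Indeed, (b) and
(c) are contained in the definitions. The union $U$ in (a) lies in $\sigma(E)$
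because $\Delta'_{\sigma(E)}$ is a complex, and it contains $\sigma(E)$ because
all vertices of $E$ lie in $\Delta'_U$.

Let $\sigma: \Delta' \to \Delta$ be admissible. Clearly, $\sigma^{-1}(L)$ is
an admissible subdivision of $L$ for every subcomplex $L$ of $\Delta$. Since
there is no homology in degrees below $-1$, condition (c) gives $|E| \le
|\sigma(E)|$ for all $E$. In particular, the restriction to a vertex $v$ of
$\Delta$ is acyclic of dimension at most zero. It is therefore a single
vertex, which we identify with $v$. The remaining vertices of $\Delta'$ are
called \emph{new}. If there are none, then $\Delta' = \Delta$. Indeed, (a) then
gives $\sigma(E) = E$ for all $E$, and a minimal $F \in \Delta \sm \Delta'$
would have the non-acyclic restriction $2^F \sm \{F\}$, contrary to (c) for $E
= \varnothing$.

\begin{lemma} \label{lem:conelink}
Let $\sigma: \Delta' \to \Delta$ be an admissible subdivision.
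\begin{itemize}
\item[(i)] If $L$ is a subcomplex of $\Delta$ and $u$ is not a vertex of
$\Delta'$, then $\Delta' \cup (u \ast \sigma^{-1}(L))$ is an admissible
subdivision of $\Delta \cup (u \ast L)$, where $E \cup u$ is given the carrier
$\sigma(E) \cup u$.
\item[(ii)] If $v$ is a vertex of $\Delta$, then $\link_{\Delta'}(v)$ is an
admissible subdivision of $\link_\Delta(v)$, where $E$ is given the carrier
$\sigma(E) \sm v$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (a) is clear in both cases.

(i) The restrictions to faces of $\Delta$ are unchanged. For $F \in L$, the
restriction to $F \cup u$ is the flag complex $u \ast \Delta'_F$. In it, a
face $E \in \Delta'_F$ has carrier different from $F \cup u$ and its link is a
cone, hence acyclic. The face $E \cup u$ has link $\link_{\Delta'_F}(E)$, and
has carrier $F \cup u$ exactly when $\sigma(E) = F$. Thus (c) holds.

(ii) The restriction to $F \in \link_\Delta(v)$ is the link of $v$ in
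$\Delta'_{F \cup v}$, which is flag. Condition (c) for the pair $(E, F)$ is
condition (c) for $\sigma$ and the pair $(E \cup v, F \cup v)$.
\end{proof}

The next fact is used implicitly in \cite{Ath12}. For completeness we prove
it, by a standard argument of Mayer--Vietoris type.

\begin{lemma} \label{lem:sphere}
An admissible subdivision $\Delta'$ of a flag homology sphere $\Delta$ of
dimension $d-1$ is a flag homology sphere of dimension $d-1$.
\end{lemma}

\begin{proof}
Let $E$ be a set of pairwise adjacent vertices of $\Delta'$. By (a), the union
$F$ of their carriers consists of pairwise adjacent vertices of $\Delta$, so
$F \in \Delta$. By (a) again, the elements of $E$ are pairwise adjacent in
$\Delta'_F$, so $E$ is a face by (b). Hence $\Delta'$ is flag.

We know that $\dim(\Delta') \le d-1$. It remains to show that $K =
\link_{\Delta'}(E)$ is $(d-|E|-1)$-spherical for each $E \in \Delta'$. Let $G =
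\sigma(E)$, and let $K_F = \link_{\Delta'_F}(E)$ for $G \subseteq F \in
\Delta$. Orient the faces of $\Delta$ and let $z = \sum z_F F$ generate its
top homology. Writing $C(\cdot)$ for augmented cochain complexes, consider
\[ 0 \to C(K) \to \bigoplus_{|F| = d} C(K_F) \to \bigoplus_{|F| = d-1} C(K_F)
   \to \cdots \to C(K_G) \to 0, \]
where $F$ runs over faces of $\Delta$ containing $G$. The maps are
restrictions of cochains, multiplied by $z_F$ for the first map and by the
incidence numbers of $\Delta$ for the others.

This sequence is exact. Indeed, as a sequence of vector spaces it is a direct
sum over the faces $T \in K$, and $T \in K_F$ if and only if $F$ contains $H =
\sigma(E \cup T)$. The summand of $T$ is therefore the augmented chain complex
of $\link_\Delta(H)$, preceded by the map from $\kk$ given by $(z_F)_{F
\supseteq H}$. That vector is a nonzero top cycle and $\link_\Delta(H)$ is
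$(d-|H|-1)$-spherical, so the summand is exact.

By (c), the $d-|G|$ terms strictly between $C(K)$ and $C(K_G)$ have no
cohomology. Breaking the sequence into short exact sequences, we get
$\widetilde{H}^{i+d-|G|}(K) \cong \widetilde{H}^i(K_G)$ for all $i$. Since
$K_G$ is $(|G|-|E|-1)$-spherical, the claim follows.
\end{proof}

\section{Face enumeration and $\gamma$-vectors}
\label{sec:enu}

Let $\Delta$ be a homology sphere of dimension $d-1$. By the
Dehn--Sommerville relations, its $h$-polynomial has a unique expansion
\begin{equation} \label{eq:gamma}
h(\Delta, x) \ := \ \sum_{F \in \Delta} x^{|F|} (1-x)^{d-|F|} \ = \
\sum_{i=0}^{\lfloor d/2 \rfloor} \gamma_i(\Delta) \, x^i (1+x)^{d-2i}.
\end{equation}
The $\gamma_i(\Delta)$ are the coordinates of the \emph{$\gamma$-vector}
$\gamma(\Delta)$; we set $\gamma_i(\Delta) = 0$ for $i > d/2$. Comparing
coefficients shows that $\gamma_0(\Delta) = 1$ and that $\gamma_1(\Delta) + 2d$
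is the number of vertices of $\Delta$. For $d = 4$ we have $\gamma_2(\Delta) =
h(\Delta, -1) = 16 \sum_{F \in \Delta} (-1/2)^{|F|}$.

\begin{theorem}[Davis and Okun {\cite[Theorem 11.2.1]{DO01}}] \label{thm:DO}
If $\Delta$ is a flag homology sphere of dimension $3$, then $\gamma_2(\Delta)
\ge 0$.
\end{theorem}

The field plays no role here, since a homology sphere over $\kk$ is also one
over $\mathbb{Q}$. The following formula is the computation behind
\cite[Corollary 2.2.2]{Ga05}.

\begin{lemma}[Gal] \label{lem:gal}
If $\Delta$ is a homology sphere of dimension $4$, then $2 \gamma_2(\Delta) =
\sum_v \gamma_2(\link_\Delta(v))$, the sum being over the vertices of $\Delta$.
\end{lemma}

\begin{proof}
We have
\[ \sum_v h(\link_\Delta(v), x) \ = \ \sum_{F \in \Delta} |F| \, x^{|F|-1}
   (1-x)^{5-|F|} \ = \ 5 h(\Delta, x) + (1-x) h'(\Delta, x). \]
Set $x = -1$ and note that $h(\Delta, -1) = 0$ and $h'(\Delta, -1) =
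\gamma_2(\Delta)$ by (\ref{eq:gamma}).
\end{proof}

\section{Undoing a subdivision}
\label{sec:cut}

The following proposition is the inductive step in the proof of Theorem
\ref{thm:34}.

\begin{proposition} \label{prop:cut}
Let $\Delta$ be a flag homology sphere of dimension $d-1$ and let $\Delta'$ be
an admissible subdivision of $\Delta$ which has a new vertex. There exist an
admissible subdivision $\Delta''$ of $\Delta$ with fewer vertices than
$\Delta'$, a flag homology sphere $\Theta$ of dimension $d-1$ and a vertex $u$
of $\Theta$ such that
\begin{equation} \label{eq:cut}
\gamma(\Delta') - \gamma(\Delta'') \ = \ \gamma(\Theta) -
\gamma(\link_\Theta(u)).
\end{equation}
\end{proposition}

\begin{proof}
Choose a new vertex $w$ and a vertex $v$ of its carrier. Let $L =
\link_\Delta(v)$, let $A$ consist of the faces of $\Delta$ not containing $v$,
and let $B = v \ast L$. Then $A \cup B = \Delta$ and $A \cap B = L$, so the
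preimages $A', B', L'$ of these complexes under the carrier map satisfy $A'
\cup B' = \Delta'$ and $A' \cap B' = L'$. Take a vertex $u$ not in $\Delta'$
and set
\[ \Delta'' \ = \ A' \cup (v \ast L'), \qquad \Theta \ = \ B' \cup (u \ast L').
\]
Neither $v$ nor $w$ lies in $A'$, so the vertices of $\Delta''$ are among those
of $\Delta'$ other than $w$. By Lemma \ref{lem:conelink} (i), $\Delta''$ is an
admissible subdivision of $A \cup (v \ast L) = \Delta$, and $\Theta$ is an
admissible subdivision of $B \cup (u \ast L)$, the suspension of $L$. By Lemma
\ref{lem:sphere}, the complexes $\Delta'$, $\Delta''$ and $\Theta$ are flag
homology spheres of dimension $d-1$. Clearly $\link_\Theta(u) = L'$.

Together, $A'$ and $B'$ account for each face of $\Delta'$ once and for each
face of $L'$ a second time. The other faces of $\Delta''$ and $\Theta$ are $E
\cup v$ and $E \cup u$, respectively, for $E \in L'$. Therefore
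\[ h(\Delta'', x) + h(\Theta, x) \ = \ h(\Delta', x) + (1-x) \, h(L', x) + 2x
   \, h(L', x). \]
The last two terms add up to $(1+x) \, h(L', x) = \sum_i \gamma_i(L') \, x^i
(1+x)^{d-2i}$, and (\ref{eq:cut}) follows from the uniqueness of the expansion
(\ref{eq:gamma}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:34}]
We prove the inequality for every admissible subdivision $\Delta'$ of
$\Delta$. By Lemma \ref{lem:sphere}, $\Delta'$ is a flag homology sphere of the
same dimension as $\Delta$. It has at least as many vertices, so
$\gamma_1(\Delta') \ge \gamma_1(\Delta)$ and only $\gamma_2$ needs attention.

Let $\dim(\Delta) = 3$. We use induction on the number of vertices of
$\Delta'$. If there is no new vertex, then $\Delta' = \Delta$. Otherwise we
apply Proposition \ref{prop:cut}. Since $\link_\Theta(u)$ has dimension 2, its
$\gamma_2$ is zero. Hence, by Theorem \ref{thm:DO} and the induction
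hypothesis,
\[ \gamma_2(\Delta') \ = \ \gamma_2(\Delta'') + \gamma_2(\Theta) \ \ge \
   \gamma_2(\Delta'') \ \ge \ \gamma_2(\Delta). \]

Let $\dim(\Delta) = 4$. We compare the sums given by Lemma \ref{lem:gal} for
$\Delta'$ and $\Delta$. A new vertex contributes a nonnegative term to the
first sum, by Theorem \ref{thm:DO}. For a vertex $v$ of $\Delta$, Lemma
\ref{lem:conelink} (ii) and the case just proved give
$\gamma_2(\link_{\Delta'}(v)) \ge \gamma_2(\link_\Delta(v))$. Thus
$2\gamma_2(\Delta') \ge 2\gamma_2(\Delta)$.
\end{proof}

\section{Higher dimensions}
\label{sec:higher}

The Link Conjecture of Chudnovsky and Nevo \cite[Conjecture 1.2]{CN20} asserts
that $\gamma(\Theta) \ge \gamma(\link_\Theta(u))$ for every vertex $u$ of a
flag homology sphere $\Theta$. Equivalent forms are given in \cite{CN20} and
\cite{Ath22}. It is observed in \cite{CN20} that the Link Conjecture implies
Conjecture \ref{conj:gal}, and that it is not a special case of Conjecture
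\ref{conj:monotone}. We have not seen the following implication stated
elsewhere.

\begin{corollary} \label{cor:link}
If the Link Conjecture holds for spheres of dimension $d-1$, then so does
Conjecture \ref{conj:monotone}.
\end{corollary}

\begin{proof}
Under the hypothesis, the right-hand side of (\ref{eq:cut}) is nonnegative.
Apply Proposition \ref{prop:cut} repeatedly, until no new vertex is left.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ath12}
C.A.~Athanasiadis,
\emph{Flag subdivisions and $\gamma$-vectors},
Pacific J. Math. \textbf{259} (2012), 257--278; arXiv:1106.4520.

\bibitem{Ath22}
C.A.~Athanasiadis,
\emph{Triangulations of simplicial complexes and theta polynomials},
arXiv:2209.01674.

\bibitem{CD95}
R.~Charney and M.~Davis,
\emph{The Euler characteristic of a nonpositively curved, piecewise Euclidean
manifold},
Pacific J. Math. \textbf{171} (1995), 117--137.

\bibitem{CN20}
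M.~Chudnovsky and E.~Nevo,
\emph{Induced equators in flag spheres},
J. Combin. Theory Ser. A \textbf{176} (2020), 105283; arXiv:1908.08727.

\bibitem{DO01}
M.W.~Davis and B.~Okun,
\emph{Vanishing theorems and conjectures for the $\ell^2$-homology of
right-angled Coxeter groups},
Geom. Topol. \textbf{5} (2001), 7--74.

\bibitem{Ga05}
\'S.R.~Gal,
\emph{Real root conjecture fails for five- and higher-dimensional spheres},
Discrete Comput. Geom. \textbf{34} (2005), 269--284.

\bibitem{PRW08}
A.~Postnikov, V.~Reiner and L.~Williams,
\emph{Faces of generalized permutohedra},
Doc. Math. \textbf{13} (2008), 207--273.

\bibitem{Sta92}
R.P.~Stanley,
\emph{Subdivisions and local $h$-vectors},
J. Amer. Math. Soc. \textbf{5} (1992), 805--851.

\bibitem{StaCCA}
R.P.~Stanley,
\emph{Combinatorics and Commutative Algebra}, second edition,
Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
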